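\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[defi]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent\textbf{Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\At}{\widetilde{\mathcal{A}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rt}{\widetilde{\mathcal{R}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\End}{\mathrm{End}}
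\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Schur-Weyl duality for Gan-Ginzburg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montarani constructed a functor from $D$-modules on the space of representations of a quiver, with dimension vector $\alpha$, to modules over a Gan-Ginzburg algebra. We prove, for every quiver, that at strictly dominant parameters this functor is an equivalence between the twisted equivariant $D$-modules and the modules whose Young diagrams at each vertex $i$ have at most $\alpha_i$ rows. At dominant parameters it is fully faithful and gives a bijection on irreducible objects. For quivers without loops and integral parameters, dominance is also necessary. An example shows that the equivalence can fail if dominance is not strict. Finally, we prove full faithfulness in every rank away from an explicit family of hyperplanes.
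\end{abstract}
\maketitle

\section{Introduction}

Schur-Weyl duality identifies the polynomial representations of $\GL_N$ of degree $n$ with the representations of $S_n$ whose Young diagrams have at most $N$ rows. In this paper we prove the analogous statement for quivers, with $D$-modules on one side and Gan-Ginzburg algebras on the other. This contributes to the Lie theoretic approach to these algebras initiated in \cite{ELOR}.

Calaque, Enriquez, and Etingof \cite{CEE} obtained modules over the Cherednik algebra of type $A$ from $D$-modules on $\mathfrak{sl}_N$, and Etingof, Freund, and Ma \cite{EFM} gave a version in type $BC$. Montarani \cite{Mo} treated an arbitrary quiver $Q$ with vertex set $I$ and dimension vector $\alpha$. Put $U=\bigoplus_i\C^{\alpha_i}$ and $\g=\bigoplus_i\mathfrak{gl}_{\alpha_i}$, and let $\chi=\sum_i\chi_i\tr_i$ be a character of $\g$ with $\sum_i\chi_i\alpha_i=n$. Her main theorem says that, for every $D$-module $M$ on $\Rep_\alpha(Q)$, the space
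$$F_{n,\chi}(M)=(M\otimes U^{\otimes n})^{\g}_\chi$$
is a module over a Gan-Ginzburg algebra $\A_{n,\lambda,-1}(Q)$. A multiplicative analogue was found by Jordan \cite{J}. The theorem does not say which modules arise, whether they are irreducible, or whether they determine $M$.

Our main result, Theorem \ref{main}, answers these questions in a dominant range of parameters. A module over $\A_{n,\lambda,-1}(Q)$ decomposes according to $I$-tuples of Young diagrams, and in $F_{n,\chi}(M)$ the $i$-th diagram has at most $\alpha_i$ rows. We show that this is the only constraint. For strictly dominant $\chi$, the functor $F_{n,\chi}$ is an equivalence from the $\chi$-equivariant $D$-modules onto all modules satisfying this bound. For dominant $\chi$ it is fully faithful, and it is a bijection between the irreducible objects on the two sides. There is no restriction on the quiver and no finiteness assumption on the modules. Any twist can be made strictly dominant by an integral shift. So every category of twisted equivariant $D$-modules on $\Rep_\alpha(Q)$ is the module category of an algebra with an explicit finite presentation.

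These conditions are simplest when $Q$ has no loops and the $D$-modules are equivariant in the ordinary sense. Then the numbers $\kappa_i=\chi_i-\frac12\sum_{j}a_{ij}\alpha_j$ are integers, where $(a_{ij})$ is the adjacency matrix of the double quiver. Dominance means $\kappa_i\geq0$ for all $i$, and strict dominance means $\kappa_i\geq1$ for all $i$. In this case $F_{n,\chi}$ is fully faithful \emph{if and only if} $\chi$ is dominant. We show by examples that the equivalence can fail at $\kappa=0$, and that outside the dominant range an irreducible $D$-module can have a reducible image.

Dominance forces $n\geq\dim\Rep_\alpha(Q)$. To reach smaller ranks we prove, by a different method, that $F_{n,\chi}$ is fully faithful away from an explicit family of hyperplanes (Theorem \ref{allranks}). For indivisible $\alpha$ and very general $\chi$ this covers every $n\geq1$. For non-integral parameters, and for quivers with loops, our conditions are sufficient ones, and we do not determine the exact range.

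The closest earlier work is that of Gunningham, Jordan, and Vazirani \cite{GJV} on the torus, the multiplicative counterpart of the Jordan quiver. For generic $q$ they prove that the double affine Hecke algebra surjects onto the $n$-point $\GL_N$ skein algebra when $N$ divides $n$, and that this map is an isomorphism when $n=N$. Their key step is that a sign idempotent generates the unit ideal, and our proof has the same outline. Hamiltonian reduction with coefficients in a representation was studied by Bellamy and Boos \cite{BB}, with precise results for the framed cyclic quiver. Bellamy, Gunningham, and Raskin \cite{BGR} showed that some finite dimensional representation always gives a projective generator. These two papers do not involve Gan-Ginzburg algebras.

We borrow three further ideas. The descent in Proposition \ref{window} is a discrete form of the window argument of \v{S}penko and Van den Bergh \cite{SV}. The realization of traces by symmetric tensors goes back to Razmyslov \cite{R} and is developed in \cite{V}. The weight estimates in Section \ref{ranks} are modeled on those of Teleman \cite{T} and of McGerty and Nevins \cite{MN}.

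Section \ref{prelim} fixes notation and recalls the functor $F_{n,\chi}$. In Section \ref{duality} we state and prove the main theorem and discuss its sharpness. Section \ref{ranks} deals with arbitrary rank. In Section \ref{appl} we apply the results to symplectic reflection algebras and to rational generalized double affine Hecke algebras (rational GDAHA).

\section{Gan-Ginzburg algebras and Hamiltonian reduction}\label{prelim}

\subsection{The Gan-Ginzburg algebra.}
Let $Q$ be a finite quiver with vertex set $I$. Loops and multiple arrows are allowed. Put $\epsilon(a)=1$ for $a\in Q$, and $\epsilon(a)=-1$ for the other arrows of the double $\Qb$. We set $a^{**}=a$, compose paths from right to left, and write $\mu=\sum_{a\in\Qb}\epsilon(a)aa^*$. The indices $1,\dots,n$ are called \emph{strands}, and $w_\ell$ denotes the path $w$ placed on the strand $\ell$. Let $\B=(\bigoplus_i\C e_i)^{\otimes n}$.

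In the notation of \cite[Definition 2.1]{Mo}, the algebra $\A=\A_{n,\lambda,-1}(Q)$ of \cite{GG} is the quotient of $T_\B\mathcal{E}\rtimes\C[S_n]$ by the relations
\begin{gather}
\rho_\ell:=\mu_\ell-\sum_i\lambda_i(e_i)_\ell+\sum_{k\neq\ell}\sum_i(e_i)_\ell(e_i)_ks_{\ell k}=0,\tag{I}\\
[a_\ell,b_k]=\delta_{b,a^*}\,\epsilon(a)\,(e_{h(a)})_\ell(e_{t(a)})_k\,s_{\ell k}\qquad(a,b\in\Qb,\ \ell\neq k).\tag{II}
\end{gather}
For $n=0$ we put $\A=\C$.

Fix a dimension vector $\alpha$. Replacing $Q$ by the support of $\alpha$, we assume that all $\alpha_i\geq1$. We use the standard dot product on $\C^I$, the coordinate vectors $\epsilon_i$, the vector $\one=\sum_i\epsilon_i$, and the notation
$$|\gamma|=\sum_i\gamma_i,\qquad r(\gamma)=\sum_{a\in Q}\gamma_{t(a)}\gamma_{h(a)},\qquad \ta_i=\sum_{a\in\Qb,\ h(a)=i}\alpha_{t(a)}.$$

\subsection{Types and columns.}
The irreducible $\B\rtimes\C[S_n]$-modules are labeled by the $I$-tuples $\tau=(\tau_i)$ of partitions of total size $n$. Those occurring in an $\A$-module are called its \emph{types}. The element $a_\ell$ commutes with the idempotents and permutations of the other strands. By the branching rule, it sends a vector of type $\tau$ to a sum of vectors whose types arise by \emph{moving a box along $a$}. This means removing a box from $\tau_{t(a)}$ and then adding one to the diagram at $h(a)$.

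A \emph{column} at the vertex $i$ is a set $c$ of strands, to which we attach the idempotent
$$\pi_c=\frac1{|c|!}\sum_{\sigma\in S_c}\mathrm{sgn}(\sigma)\,\sigma\prod_{\ell\in c}(e_i)_\ell .$$
The column is \emph{full} if $|c|=\alpha_i$ and \emph{overfull} if $|c|=\alpha_i+1$. For any set $c$ of strands we put $T_c(w)=\sum_{\ell\in c}w_\ell$.

\begin{defi}
An $\A$-module \emph{has at most $\alpha$ rows} if, for each of its types $\tau$ and each $i$, the partition $\tau_i$ has at most $\alpha_i$ rows. Equivalently, it is a module over the quotient $\Ab$ of $\A$ by the idempotents of the overfull columns.
\end{defi}

The set $\Omega=\{(i,k):i\in I,\ 1\leq k\leq\alpha_i\}$ indexes the rows of such a type. It also indexes the standard basis of $U=\bigoplus_i\C^{\alpha_i}$.

\subsection{The functor $F_{n,\chi}$.}
Let $G=\prod_i\GL_{\alpha_i}$, with Lie algebra $\g$ and matrix units $E_{pq}$. Let $W$ be the algebra of differential operators on $\Rep_\alpha(Q)$, and let $\xi:\g\to W$ be the Weil representation. Formula (3.4) of \cite{Mo}, which defines the operators $(a)_\ell$, attaches to each $a\in\Qb$ a $G$-invariant matrix with entries $a_{pq}\in W$. Here $p$ lies at $h(a)$ and $q$ at $t(a)$. These entries generate $W$, and their only nonzero commutators are $[a_{pq},a^*_{qp}]=\epsilon(a)$. For $p,q$ at the vertex $i$ we have
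\begin{equation}\label{moment}
\mu_{pq}=\xi(E_{qp})+\tfrac12\ta_i\delta_{pq}.
\end{equation}
In particular $\xi(\id_U)=0$. Throughout, $\chi\in\C^I$ is viewed as a character of $\g$, and
$$n=\chi\cdot\alpha\in\Z_{\geq0},\qquad \lambda=\chi-\alpha+\tfrac12\ta .$$

Let $\D_\chi$ be the category of $W$-modules on which $\xi-\chi$ integrates to a rational action of $G$. It depends only on $\chi$ modulo $\Z^I$. For $\chi\in\frac12\ta+\Z^I$ it is the category of ordinary $G$-equivariant $D$-modules. The functor $F=F_{n,\chi}$ is represented by
$$P=W\otimes_{U(\g)}(\C_\chi\otimes U^{*\otimes n})\in\D_\chi .$$
Hence $F(M)$ depends only on the largest submodule of $M$ lying in $\D_\chi$, and we restrict $F$ to this category. There we have $F(M)=(M\otimes U^{\otimes n})^G$.

Put $\mathcal S=W\otimes\End(U^{\otimes n})$ and $\Phi(x)=\xi(x)\otimes1+1\otimes x-\chi(x)$ for $x\in\g$. Let
$$\Rt=\mathcal S^G,\qquad \R=\Rt/(\mathcal S\,\Phi(\g))^G .$$
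The algebra $\Rt$ commutes with $\Phi(\g)$. The quantum Hamiltonian reduction $\R$ equals $\End(P)^{\mathrm{op}}$, and $P$ is finitely generated and projective in $\D_\chi$. Therefore every $\R$-module has the form $F(M)$. Moreover, $F$ is an equivalence from $\D_\chi$ to $\R$-modules exactly when it kills no nonzero object.

The matrices $a$ satisfy (II) in $\Rt$, the overfull columns vanish there, and \eqref{moment} gives
\begin{equation}\label{rho}
\rho_\ell=\sum_{p,q}(E_{pq})_\ell\,\Phi(E_{qp}).
\end{equation}
So there is a homomorphism $\Ab\to\R$. This is the content of \cite[Theorem 3.1]{Mo}.

\section{The image of the functors $F_{n,\chi}$}\label{duality}

\subsection{The main theorem.}
Let $o_i=1$ if $Q$ has a loop at $i$, and $o_i=0$ otherwise. Put
$$\kappa=\chi-\tfrac12\ta-o .$$
For an integer vector $0\leq\gamma\leq\alpha$ we write $\beta=\alpha-\gamma$ and define
$$d(\gamma)=\beta\cdot\gamma,\qquad \theta(\gamma)=\kappa\cdot\gamma+d(\gamma),\qquad m(\gamma)=n-\lambda\cdot\beta-\beta\cdot\beta+r(\beta).$$
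Expanding, and using $\ta\cdot\alpha=2r(\alpha)$, one finds
\begin{equation}\label{mtheta}
m(\gamma)=\theta(\gamma)+o\cdot\gamma+r(\gamma).
\end{equation}

\begin{defi}
The character $\chi$ is \emph{dominant} if $\theta(\gamma)\in\Z_{\leq0}$ happens only when $\kappa$ vanishes on the support of $\gamma$. It is \emph{strictly dominant} if $\theta(\gamma)\notin\Z_{<|\gamma|}$ for all $\gamma$.
\end{defi}

Strict dominance implies dominance, and dominance implies that $\theta(\gamma)$ is never a negative integer. Strict dominance holds whenever all $\mathrm{Re}\,\kappa_i\geq1$. For $\kappa\in\Z^I$, taking $\gamma=\alpha_i\epsilon_i$ shows that the two conditions mean that all $\kappa_i\geq0$ and that all $\kappa_i\geq1$, respectively.

\begin{thm}\label{main}
Let $Q$ be any quiver.
\begin{itemize}
\item[(a)] If $\chi$ is dominant, then $\Ab\to\R$ is surjective with nilpotent kernel, and $F_{n,\chi}$ is an equivalence from $\D_\chi$ to $\R$-modules. Thus $F_{n,\chi}$ embeds $\D_\chi$ into $\A$-modules as a full subcategory closed under subquotients. It gives a bijection between the irreducible objects of $\D_\chi$ and the irreducible $\A$-modules with at most $\alpha$ rows.
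\item[(b)] If $\chi$ is strictly dominant, then $\Ab\to\R$ is an isomorphism. Thus $F_{n,\chi}$ is an equivalence between $\D_\chi$ and the category of all $\A$-modules with at most $\alpha$ rows.
\end{itemize}
\end{thm}

The proof needs two preparations. We first show that every nonzero $\Ab$-module has a type with many full columns. We then show that these columns recover the traces of closed paths, together with all relations among them.

\subsection{Types with many full columns.}

\begin{lem}\label{twocol}
Let $L$ be an $\A$-module and $a\in\Qb$ an arrow from $j$ to $i\neq j$. Let $c$ and $c'$ be disjoint columns at $i$ and $j$, and let $v\in\pi_c\pi_{c'}L$. Denote by $\Lambda\in\C[S_n]$ the antisymmetrizer of $c\cup c'$. If $\Lambda v$ is killed by $A=T_{c\cup c'}(a)$ and by $A^*=T_{c\cup c'}(a^*)$, then
$$T_c(aa^*)v-T_{c'}(a^*a)v=\epsilon(a)\,|c|\,|c'|\,v .$$
\end{lem}
\pf By (II),
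$$[A,A^*]=T_{c\cup c'}([a,a^*])+\epsilon(a)\sum_{\ell\neq k\ \mathrm{in}\ c\cup c'}(e_i)_\ell(e_j)_ks_{\ell k}.$$
The last sum acts on $\Lambda v$ by $-|c||c'|$. So $\Lambda$ kills the difference of the two sides of the asserted identity. This difference lies in $\pi_c\pi_{c'}L$, where $\Lambda$ is injective because $i\neq j$.
\epf

Recall that the sum of all transpositions acts on an irreducible representation of a symmetric group by the total content of its diagram. Let $c$ be a column of height $b$ at $i$, and let $v=\pi_cv$ have type $\tau$. Suppose that the other strands at $i$ have the type obtained from $\tau_i$ by shortening each of the first $b$ rows by one box. Then the transpositions between $c$ and those strands sum to $\sum_{k\leq b}(\tau_{i,k}-1)$ on $v$. Adding (I) over $\ell\in c$, we get
\begin{equation}\label{content}
T_c(\mu)v=\Big(\lambda_ib+b^2-\sum_{k\leq b}\tau_{i,k}\Big)v .
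\end{equation}

For $\Theta\subset\Omega$, let $\gamma(\Theta)$ count the rows of $\Theta$ at each vertex, and let $\tau(\Theta)$ be the number of boxes of $\tau$ in these rows.

\begin{lem}\label{equation}
Let $\tau$ be a type of an $\Ab$-module $L$, and let $\Theta$ consist of the last $\gamma_i$ rows at each vertex $i$. Assume the following.
\begin{itemize}
\item[(i)] $\tau_{i,\beta_i}\geq\tau_{i,\beta_i+1}+1+o_i$ whenever $\beta_i>0$, where $\tau_{i,\alpha_i+1}=0$.
\item[(ii)] No type of $L$ arises from $\tau$ by moving a box along an arrow from a row outside $\Theta$ to a row in $\Theta$.
\end{itemize}
Then $\tau(\Theta)=m(\gamma)$.
\end{lem}
\pf By (i), shortening each row outside $\Theta$ by one box gives a tuple of partitions $\tau^-$. Choose disjoint columns $c_i$ of heights $\beta_i$. Let $V$ be the space of vectors of type $\tau$ that are fixed by all $\pi_{c_i}$ and have type $\tau^-$ on the remaining strands. It is nonzero by Pieri's rule. We will find $0\neq v\in V$ such that
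\begin{equation}\label{edge}
T_{c_i}(aa^*)v-T_{c_j}(a^*a)v=\beta_i\beta_j\,v\qquad\text{for every arrow $a:j\to i$ of $Q$.}
\end{equation}
Summing over $a$ and comparing with \eqref{content} then gives $r(\beta)=\lambda\cdot\beta+\beta\cdot\beta-(n-\tau(\Theta))$, which is the assertion.

Let $i\neq j$ and $v\in V$, and use the notation of Lemma \ref{twocol} with $c=c_i$, $c'=c_j$. By Pieri's rule, a type occurring in $A\Lambda v$ arises from $\tau^-$ by adding at most one box to each row. It also arises from $\tau$ by moving a box along $a$. This box must therefore go from a row outside $\Theta$ to a row in $\Theta$. So $A\Lambda v=0$ by (ii), and likewise $A^*\Lambda v=0$. Lemma \ref{twocol} gives \eqref{edge}.

Now let $a$ be a loop at $i$, with $\beta_i>0$. The same argument shows that $A=T_{c_i}(a)$ and $A^*=T_{c_i}(a^*)$ preserve $V$. At each vertex with a loop choose a second column $c_i'$ of height $\beta_i$. Let $V'\subset V$ consist of the vectors fixed by all $\pi_{c_i'}$ whose type on the remaining strands has these rows shortened once more. By (i) this space is nonzero, and it is preserved by $A$ and $A^*$.

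Under the permutations of $c_i\cup c_i'$, the space $V'$ generates only diagrams with at most $\beta_i$ rows and at most two columns. The only such diagram is $(2^{\beta_i})$, and its vectors antisymmetric in both $c_i$ and $c_i'$ form a line. Hence a permutation exchanging $c_i$ and $c_i'$ acts on $V'$ by a scalar, so $A^*=T_{c_i'}(a^*)$ on $V'$. By (II) and a count of contents,
$$[A,A^*]=[A,T_{c_i'}(a^*)]=\sum_{\ell\in c_i,\ k\in c_i'}s_{\ell k}=\beta_i\qquad\text{on }V'.$$
On the other hand, (II) gives $[A,A^*]=T_{c_i}([a,a^*])-\beta_i(\beta_i-1)$ on $V'$. So \eqref{edge} holds for all $v\in V'$.
\epf

\begin{prop}\label{window}
Let $\zeta\in\Z_{\geq0}^I$, and suppose that $m(\gamma)-r(\gamma)-\zeta\cdot\gamma\notin\Z_{<0}$ for all $0<\gamma\leq\alpha$. Then every nonzero $\Ab$-module $L$ has a type $\tau$ such that
\begin{equation}\label{ineq}
\tau(\Theta)\geq r(\gamma(\Theta))+\zeta\cdot\gamma(\Theta)\qquad\text{for all }\Theta\subset\Omega .
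\end{equation}
\end{prop}
\pf Put $f_\tau(\Theta)=r(\gamma(\Theta))+\zeta\cdot\gamma(\Theta)-\tau(\Theta)$. The first term counts the pairs of rows of $\Theta$ joined by an arrow of $Q$, with multiplicity. Hence
\begin{equation}\label{super}
f_\tau(\Theta)+f_\tau(\Theta')\leq f_\tau(\Theta\cup\Theta')+f_\tau(\Theta\cap\Theta').
\end{equation}
The inequality is strict if an arrow joins a row of $\Theta\setminus\Theta'$ to a row of $\Theta'\setminus\Theta$. Let $h_\tau\geq0$ be the maximum of $f_\tau$. By \eqref{super} there is a largest set $\Theta_\tau$ where it is attained.

Choose a type $\tau$ of $L$ with $(h_\tau,|\Theta_\tau|)$ lexicographically minimal, and suppose that $h=h_\tau>0$. Write $\Theta=\Theta_\tau$ and $\gamma=\gamma(\Theta)\neq0$. We check the hypotheses of Lemma \ref{equation}.

Let $p\notin\Theta$ and $q\in\Theta$ be rows at $i$. Comparing $\Theta$ with $\Theta\cup\{p\}$ and with $\Theta\setminus\{q\}$ gives
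$$\tau_p\geq1+r(\gamma+\epsilon_i)-r(\gamma)+\zeta_i,\qquad \tau_q\leq r(\gamma)-r(\gamma-\epsilon_i)+\zeta_i .$$
If there are $g$ loops at $i$, these imply $\tau_p\geq1+g$ and $\tau_p\geq\tau_q+1+2g$, respectively the first alone and the two together. So $\Theta$ consists of last rows, and (i) holds.

Let $\tau'$ arise by moving a box along an arrow from $p\notin\Theta$ to $q\in\Theta$. Consider any $\Theta'\subset\Omega$.
\begin{itemize}
\item If $p\notin\Theta'$, then $f_{\tau'}(\Theta')\leq h$, with equality only if $\Theta'\subset\Theta\setminus\{q\}$.
\item If $p,q\in\Theta'$, then $f_{\tau'}(\Theta')=f_\tau(\Theta')<h$.
\item If $p\in\Theta'$ and $q\notin\Theta'$, then $f_\tau(\Theta\cup\Theta')<h$ and \eqref{super} is strict. So $f_\tau(\Theta')\leq h-2$ and $f_{\tau'}(\Theta')<h$.
\end{itemize}
Thus $(h_{\tau'},|\Theta_{\tau'}|)<(h,|\Theta|)$, so $\tau'$ is not a type of $L$, and (ii) holds.

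Lemma \ref{equation} now gives $m(\gamma)-r(\gamma)-\zeta\cdot\gamma=-h$, contrary to the assumption.
\epf

\begin{defi}
A \emph{system} is a set $\Pi$ of disjoint full columns. We also write $\Pi$ for the product of their idempotents.
\begin{itemize}
\item The system is \emph{ample} if distinct columns can be assigned to the arrows of $Q$, each at an end of its arrow, and every vertex with a loop carries at least two columns.
\item It is \emph{covering} if every vertex $j$ that carries no column has no loop, and distinct columns can be assigned to the arrows of $Q$ at $j$, each at the other end of its arrow.
\end{itemize}
\end{defi}

Ample systems are covering, and so is any system with a column at each vertex. If $\Pi$ is covering, every nontrivial path passes through a vertex that carries a column.

\begin{coro}\label{unit}
If $\chi$ is dominant, the ample systems generate the unit ideal of $\Ab$. If $\chi$ is strictly dominant, the same holds for the ample systems with a column at each vertex.
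\end{coro}
\pf By \eqref{mtheta}, Proposition \ref{window} applies with $\zeta=o$ in the first case and $\zeta=o+\one$ in the second. Apply \eqref{ineq} to sets consisting of last rows. It says that, for every $J\subset I$, the sum $\sum_{i\in J}(\tau_{i,\alpha_i}-\zeta_i)$ is at least the number of arrows of $Q$ with both ends in $J$. By Hall's marriage theorem we can assign each arrow to one of its ends so that $i$ receives at most $\tau_{i,\alpha_i}-\zeta_i$ arrows. The diagram $\tau_i$ has $\tau_{i,\alpha_i}$ columns of height $\alpha_i$. So a system of the required kind acts nontrivially on the type $\tau$. The quotient of $\Ab$ by all such systems therefore has no nonzero module.
\epf

\subsection{Traces and full columns.}
We now consider the commutative analogue of the problem. For a finite set $X$ of strands, let $C_X=(\C\Qb)^{\otimes X}\rtimes\C[S_X]$. It is spanned by \emph{diagrams}, that is, permutations with a path written on each strand. Let $\Cb_X$ be its quotient by the overfull columns. It maps to
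$$\Cov_X=\big(\C[\Rep_\alpha(\Qb)]\otimes\End(U^{\otimes X})\big)^G .$$
We omit the index when $X=\{1,\dots,n\}$.

Let $C_X^{\tr}$ be obtained from $C_X$ by adjoining a central variable $\tr\,w$ for each nontrivial closed path $w$, taken up to rotation. The partial trace $\Tr_Y:C^{\tr}_{X\sqcup Y}\to C_X^{\tr}$ joins the two ends of each strand in $Y$. It replaces a closed circle $w$ by $\tr\,w$, with $\tr\,e_i=\alpha_i$, and it is compatible with the usual partial trace on $\Cov$. For a column $c$ at $i$ and a strand $y\notin c$ we have
\begin{equation}\label{close}
(|c|+1)\,\pi_{c\cup y}=(e_i)_y\pi_c\Big(1-\sum_{\ell\in c}s_{\ell y}\Big),\qquad (|c|+1)\,\Tr_y(\pi_{c\cup y})=(\alpha_i-|c|)\pi_c .
\end{equation}
In particular, if $c$ is full, then in $\Cb$
\begin{equation}\label{swap}
\sum_{\ell\in c}s_{\ell y}\,\pi_c(e_i)_y=\pi_c(e_i)_y .
\end{equation}

We use the fundamental theorems of invariant theory in the following form \cite{P,R,LP}. \emph{The map $C_X^{\tr}\to\Cov_X$ is surjective. Its kernel is spanned, over the trace variables, by the partial traces of those elements of the algebras $C_{X\sqcup Y}$ that vanish in $\Cb_{X\sqcup Y}$.} After polarization in the arrows, this is Schur-Weyl duality for $G$.

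Take a diagram containing an overfull column $e$ at $j$, and form a partial trace. A strand leaving $e$ either reaches the boundary or returns to $e$. By antisymmetry we may assume that it returns where it left. So the partial trace is a combination of products of trace variables with elements
\begin{equation}\label{relation}
b_1\,\Tr_Y\Big(\pi_e\prod_{y\in Y}(w^y)_y\Big)\,b_2,\qquad b_1,b_2\in C_X,\quad Y\subset e,\quad e\setminus Y\subset X .
\end{equation}
Here the $w^y$ are closed paths at $j$, and by \eqref{close} we may take them nontrivial. We call \eqref{relation} a \emph{relation at $j$}.

\begin{lem}\label{traces}
Let $\Pi'$ be an ample system and $w$ a nontrivial closed path. Choose a column $c\in\Pi'$ at a vertex of $w$, and a rotation $\hat w$ of $w$ based at that vertex. Then the element $T(w)=T_c(\hat w)\Pi'\in\Cb$ does not depend on these choices, and the elements $T(w)$ commute.
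\end{lem}
\pf Let $c\neq c'$ be columns of $\Pi'$ at $i$ and $j$, and let $w'':i\to j$ and $w':j\to i$ be paths. For $\ell\in c$ and $k\in c'$ we have $w'_\ell s_{\ell k}w''_\ell=w''_ks_{\ell k}w'_k$. Sum over $\ell$ and $k$, multiply by $\Pi'$, and apply \eqref{swap} to $c'$ on the left side and to $c$ on the right side. This gives
$$T_c(w'w'')\Pi'=T_{c'}(w''w')\Pi' .$$
So all choices agree if the vertices of $w$ carry at least two columns. Otherwise, by ampleness, $w$ is a power of $a^*a$ for a single arrow $a$ that is not a loop, and there is only one choice.

Two elements $T(w)$ commute if they can be placed on different columns. If they cannot, ampleness shows that both paths are powers of the same path $a^*a$, and again they commute.
\epf

Fix an ample system $\Pi'$ and a subsystem $\Pi\subset\Pi'$. Let $X$ be the set of strands outside the columns of $\Pi$, and let $\Tr_\Pi$ close all strands in those columns. By Lemma \ref{traces} we may define a linear map
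$$\Psi:C_X^{\tr}\to\Cb,\qquad \Psi(b\;\tr\,w^1\cdots\tr\,w^q)=b\,\Pi'\,T(w^1)\cdots T(w^q)\qquad(b\in C_X).$$

\begin{lem}\label{untangle}
For every $f\in\Pi C\Pi$ we have $f\,\Pi'=\Psi(\Tr_\Pi f)$ in $\Cb$.
\end{lem}
\pf Consider first one full column $c=\{1,\dots,N\}$ at $i$, and let $Z$ be the set of the other strands. Call an element of $C$ \emph{negligible} if it vanishes in $\Cb$ and is killed by $\Tr_c$. We claim that, modulo negligible elements, $\pi_cC\pi_c$ is spanned by the products
\begin{equation}\label{product}
b\,\pi_c\,T_c(w^1)\cdots T_c(w^q),\qquad b\in C_Z,\quad q\leq N,
\end{equation}
where the $w^k$ are nontrivial closed paths.

Up to factors from $C_Z$ on both sides, it suffices to treat
$$g_{p,q}=\pi_c\,s_{1y_1}\cdots s_{py_p}\,(w^1)_{p+1}\cdots(w^q)_{p+q}\,\pi_c .$$
Here $p$ strands pass from $c$ to $Z$, and $q$ strands pass from $c$ to $c$ along nontrivial paths. We use lexicographic induction on $(p,q)$. If $p=0<q$, then $T_c(w^q)g_{0,q-1}$ equals $(N-q+1)g_{0,q}$ plus terms with $q-1$ nontrivial paths. This gives the claim for $p=0$.

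If $p\geq1$, consider
$$\pi_{c\cup y_p}\,s_{1y_1}\cdots s_{p-1,y_{p-1}}\,(w^1)_{p+1}\cdots(w^q)_{p+q}\,\pi_c .$$
This element vanishes in $\Cb$. Under $\Tr_c$ the last factor is absorbed in the first, and closing the strand $p$ then gives zero by \eqref{close}. So it is negligible. Expand $\pi_{c\cup y_p}$ by \eqref{close}.
\begin{itemize}
\item The terms $s_{\ell y_p}$ with $\ell=p$ or $\ell>p+q$ all give $g_{p,q}$, and there are $N-p-q+1\geq1$ of them.
\item The terms with $p<\ell\leq p+q$ have invariants $(p,q-1)$.
\item The remaining terms have only $p-1$ strands passing from $c$ to $Z$.
\end{itemize}
This proves the claim.

Next, $\Tr_c$ sends \eqref{product} to $b\;\tr\,w^1\cdots\tr\,w^q$. Indeed, for $b=1$ both expressions are multilinear trace polynomials of degree $q\leq N$ in $w^1,\dots,w^q$, and they agree on $N\times N$ matrices. There is no nonzero trace identity of this degree, since $\C[S_q]$ acts faithfully on $(\C^N)^{\otimes q}$.

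Apply the claim to the columns of $\Pi$ one after another. Modulo elements that vanish in $\Cb$ and are killed by $\Tr_\Pi$, this reduces $f$ to a combination of products of an element of $C_X$ with at most $|c|$ factors $T_c(w)$ for each $c\in\Pi$. For such products the lemma follows from the preceding paragraph.
\epf

\begin{prop}\label{commutative}
If $\Pi$ is a covering system, then $\Cov\cdot\Pi$ and $\Pi\cdot\Cov$ lie in the image of $C$. If moreover $\Pi$ is contained in an ample system $\Pi'$, then the map $\Pi\,\Cb\,\Pi'\to\Pi\,\Cov\,\Pi'$ is bijective.
\end{prop}
\pf If $c$ is a full column at the base point of $w$, then $\tr(w)\pi_c=T_c(w)\pi_c$ in $\Cov$. This gives the first assertion and the surjectivity.

Suppose that $f\in\Pi C\Pi'$ vanishes in $\Cov$. Then $\Tr_\Pi f$ vanishes in $\Cov_X$. By Lemma \ref{untangle} it is enough to show that $\Psi$ kills each relation $z$ at a vertex $j$, as in \eqref{relation}.

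\emph{Case 1: $\Pi$ has a column $c$ at $j$, and $|Y|\leq\alpha_j$.} Identify $Y$ with a subset of $c$, and put $g=\pi_e\prod_y(w^y)_y$. The element $\Pi b_1gb_2\Pi$ vanishes in $\Cb$. By \eqref{close} its image under $\Tr_\Pi$ is a nonzero multiple of $z$. So $\Psi(z)=0$ by Lemma \ref{untangle}.

\emph{Case 2: $\Pi$ has a column $c$ at $j$, and $Y=e$.} Write $e=c\cup y$, $w=w^y$ and $g=\Pi\prod_{\ell\in c}(w^\ell)_\ell\,\Pi$. By \eqref{close}, $z$ is a multiple of
$$b_1b_2\big(\tr\,w\cdot\Tr_\Pi g-\Tr_\Pi(T_c(w)g)\big).$$
By Lemmas \ref{traces} and \ref{untangle}, $\Psi$ sends both terms in the bracket to $T_c(w)g\Pi'$.

\emph{Case 3: $\Pi$ has no column at $j$.} Write $w^y=u^ya^y$, where $a^y$ is the first arrow of $w^y$. Inside the partial trace we may replace $\pi_e\prod_y(w^y)_y$ by
$$g=\prod_y(a^y)_y\cdot\pi_e\cdot\prod_y(u^y)_y .$$
View $Y_a=\{y:a^y=a\}$ as a column at $h(a)$. Then $\pi_{Y_a}g=g$. If some $|Y_a|>\alpha_{h(a)}$, then $z$ is a combination of relations at $h(a)$, multiplied by traces. This vertex carries a column, so Cases 1 and 2 apply. Otherwise, since $\Pi$ is covering, we can embed the sets $Y_a$ in distinct columns of $\Pi$. We then conclude as in Case 1.
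\epf

\subsection{Proof of Theorem \ref{main}.}
Let $\At$ be the quotient of $T_\B\mathcal E\rtimes\C[S_n]$ by (II) and the overfull columns. Thus $\Ab=\At/(\rho_1,\dots,\rho_n)$. Put $\R'=\Rt/(\rho_1,\dots,\rho_n)$. Our homomorphism factors as $\Ab\to\R'\to\R$, and we study the two maps in turn. We assume that $\chi$ is dominant.

\medskip
\emph{Step 1: the map $\Ab\to\R'$.} Filter all algebras by giving the arrows degree one. Then $\Cb$ surjects onto $\mathrm{gr}\,\At$, and $\mathrm{gr}\,\Rt=\Cov$. By induction on the degree, Proposition \ref{commutative} gives
\begin{equation}\label{onto}
\Rt\,\Pi+\Pi\,\Rt\subset\mathrm{im}(\At\to\Rt)\qquad\text{for every covering system }\Pi .
\end{equation}
It also shows that $\Pi\At\Pi'\to\Pi\Rt\Pi'$ is bijective when $\Pi$ is covering, $\Pi'$ is ample and $\Pi\subset\Pi'$. By \eqref{onto}, this bijection takes $\Pi\At\rho_\ell\At\Pi'$ onto $\Pi\Rt\rho_\ell\Rt\Pi'$. Hence
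\begin{equation}\label{corner}
\Pi\,\Ab\,\Pi'\simeq\Pi\,\R'\,\Pi' .
\end{equation}

By Corollary \ref{unit} we have $1\in\sum_k\Ab\,\Pi_k\Ab$, where $\Pi_1,\dots,\Pi_h$ are the ample systems. Together with \eqref{onto} this shows that $\Ab\to\R'$ is surjective. Its kernel $K$ satisfies $\Pi_kK\Pi_k=0$ by \eqref{corner}. In a product of $h$ elements of $K$, insert the above expression for $1$ between the factors and at both ends. In each term some $\Pi_k$ occurs twice, so $K^h=0$.

Suppose that $\chi$ is strictly dominant, and fix a system $\Pi_0$ with one column at each vertex. After permuting strands, Corollary \ref{unit} says that the ample systems $\Pi'\supset\Pi_0$ generate the unit ideal. Hence so does $\Pi_0$. Since $\Pi_0K\Pi'=0$ by \eqref{corner}, we get $K=0$.

\medskip
\emph{Step 2: generators for the kernel of $\R'\to\R$.} Let $\id_i\in\g$ be the identity of $\C^{\alpha_i}$. The elements $z_i=\Phi(\id_i)$ are central in $\Rt$, and $\sum_iz_i=0$. We claim that they generate the kernel.

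Let $\Rt^+$ be the analogue of $\Rt$ with one more strand $y$, and define
$$J:\Rt^+\to\Rt,\qquad J(g)=\Tr_y\Big(g\sum_{p,q}(E_{pq})_y\,\Phi(E_{qp})\Big).$$
This is a map of $\Rt$-bimodules. Since $G$ is reductive, its image is $(\mathcal S\Phi(\g))^G$. We have $J((e_i)_y)=z_i$, and $J(s_{\ell y})=\rho_\ell$ by \eqref{rho}.

The $\Cov$-bimodule $\mathrm{gr}\,\Rt^+$ is generated by the $s_{\ell y}$ and the paths $w_y$. Let $\Pi$ be ample. A nontrivial path factors as $w=w'w''$ at a vertex carrying a column $c\in\Pi$. Then \eqref{swap} gives
$$w_y\Pi=\sum_{\ell\in c}w''_\ell\,s_{\ell y}\,w'_\ell\,\Pi\qquad\text{in }\mathrm{gr}\,\Rt^+ .$$
By induction on the degree, $\Rt^+\Pi$ lies in the $\Rt$-bimodule generated by the $s_{\ell y}$ and the $(e_i)_y$. Applying $J$ and then Corollary \ref{unit} proves the claim.

For a full column $c$ at $i$, formula \eqref{rho} gives $\sum_{\ell\in c}\rho_\ell\pi_c=z_i\pi_c$. Thus
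\begin{equation}\label{zfull}
z_i\pi_c=0\quad\text{in }\R' .
\end{equation}
If $\chi$ is strictly dominant, then $\Pi_0$ generates the unit ideal, so all $z_i=0$. In this case $\Ab\simeq\R'=\R$.

\medskip
\emph{Step 3: the $z_i$ are nilpotent in $\R'$.} Let $L$ be a nonzero $\R'$-module and $i\in I$. We first show that $z_i$ has an eigenvalue on $L$ of the form
$$-\theta(k\epsilon_i)=-k(\kappa_i+\alpha_i-k),\qquad 0\leq k\leq\alpha_i .$$
If some type of $L$ has $\alpha_i$ rows at $i$, this follows from \eqref{zfull} with $k=0$.

Otherwise, take the type given by Proposition \ref{window} with $\zeta=o$. By \eqref{ineq}, the vertex $i$ has no loop, and this type has the following property: if it has $k$ empty rows at $i$, then its last row at each neighbor of $i$ has length at least $k$. Choose a type $\tau$ of $L$ with this property and with $k$ minimal. Then $k\geq1$. Put $b=\alpha_i-k$. Choose $v\neq0$ of type $\tau$ that is fixed by $\pi_c$ for a column $c$ of height $b$ at $i$, and by $\pi_{c_j}$ for a full column $c_j$ at each neighbor $j$.

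Lemma \ref{twocol} applies to $c$, $c_j$ and each arrow $a:j\to i$ of $\Qb$. Indeed, $A^*\Lambda v$ vanishes because it involves an overfull column. A type occurring in $A\Lambda v$ would have the above property with $k-1$ empty rows, so $A\Lambda v=0$ as well.

Since $c_j$ is full, $\tr(a^*a)v=T_{c_j}(a^*a)v$. The commutation relations of $W$ and Lemma \ref{twocol} now give
$$\tr(\mu e_i)\,v=\Big(\alpha_i\ta_i+\sum_{h(a)=i}\epsilon(a)\,\tr(a^*a)\Big)v=\big(T_c(\mu)+k\ta_i\big)v .$$
By \eqref{moment}, $z_i$ acts on $v$ as $\tr(\mu e_i)+|\tau_i|-\alpha_i(\lambda_i+\alpha_i)$. Using \eqref{content} and $\kappa_i=\lambda_i+\alpha_i-\ta_i$, we find that $z_iv=-k(\kappa_i+b)v$, as required.

The eigenspaces of the central elements $z_i$ are submodules. So $L$ has a nonzero submodule on which each $z_i$ acts by $-\theta(\gamma_i\epsilon_i)$, for some $0\leq\gamma\leq\alpha$. Summing over $i$ gives $\theta(\gamma)=0$. By dominance, $\kappa$ vanishes on the support of $\gamma$. The numbers $\theta(\gamma_i\epsilon_i)=\gamma_i(\alpha_i-\gamma_i)$ are then nonnegative with sum zero, so they all vanish. Thus no $z_i$ is invertible on a nonzero module. Hence $\R'[z_i^{-1}]=0$, which means that $z_i$ is nilpotent.

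Steps 1--3 prove all assertions about the homomorphism $\Ab\to\R$.

\medskip
\emph{Step 4: $F$ kills no nonzero object.} Let $0\neq M\in\D_\chi$. Scalars act on $M$ with weight $-n$, and every irreducible $G$-module becomes polynomial after a twist by a power of $\det$. Hence $L=F_{n+t|\alpha|,\chi+t\one}(M)$ is nonzero for large $t$. By \eqref{mtheta}, Proposition \ref{window} applies to $L$ with $\zeta=o+t\one$. So $L$ has a type with at least $t$ full columns at each vertex. Removing these columns undoes the twist, and gives a type of $F_{n,\chi}(M)$.

Therefore $F$ is an equivalence from $\D_\chi$ to $\R$-modules. The remaining assertions follow, since a nilpotent ideal kills every irreducible module.
\epf

\subsection{Sharpness of the hypotheses.}
Let $Q'$ be any orientation of the graph of $Q$, viewed as a subset of $\Qb$. Put $M_{Q'}=W/\sum_{a\in Q',\,p,q}Wa_{pq}$, an irreducible $W$-module. By \eqref{moment}, $\g$ acts on its generator by a character in $\frac12\ta+\Z^I$. So $M_{Q'}\in\D_\chi$ whenever $\kappa\in\Z^I$.

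\begin{prop}\label{sharp}
Suppose that $Q$ has no loops and that $\kappa\in\Z^I$. Then $F_{n,\chi}$ is fully faithful on $\D_\chi$ if and only if all $\kappa_i\geq0$. If some $\kappa_i<0$, it kills an irreducible object.
\end{prop}
\pf Sufficiency is Theorem \ref{main}(a). Suppose that $\kappa_i<0$, and choose $Q'$ in which $i$ is a sink. The eigenvalues of $\xi(\id_i)$ on $M_{Q'}$ are at least $\frac12\alpha_i\ta_i$, which exceeds $\alpha_i\chi_i$. The eigenvalues of $\id_i$ on $U^{\otimes n}$ are nonnegative. So $F(M_{Q'})=0$.
\epf

\begin{rem}
Theorem \ref{main}(b) is false for merely dominant $\chi$. Let $Q$ have arrows $a:2\to1$ and $b:2\to3$, and take $\alpha=(1,1,1)$ and $\kappa=0$. Then $n=2$ and $\rho_\ell=\sum_iz_i(e_i)_\ell$. For $e=(e_2)_1(e_2)_2$ we have $e\Rt e=W^G=\C[z_1,z_3]$, with $z_1e=a^*a\,e$ and $z_3e=b^*b\,e$.

By weights, $e\Rt(e_1)_\ell\Rt e$ lies in $a^*Wa\cap W^G=(z_1)$, and similarly at the vertex $3$. So the ideal generated by the $\rho_\ell$ meets $e\Rt e$ inside $(z_1+z_3,\,z_1^2,\,z_3^2)$. Hence $z_1\neq0$ in $\R'$. Since $\Ab\to\R'$ is surjective, the $\Ab$-module $\R'$ is not in the image of $F$.
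\end{rem}

\begin{rem}
Without dominance, irreducible objects can have reducible images. Let $Q$ have two arrows $b_1,b_2:1\to2$ and one arrow $a:3\to2$. Take $\alpha=(1,1,1)$ and $\kappa=(-3,1,0)$, so that $n=1$. A monomial in $M_Q$ of degree $x$ in $b_1^*,b_2^*$ and degree $y$ in $a^*$ can only be paired with $x-1$, $1-x-y$ and $1+y$ strands at the three vertices. This forces $x=1$ and $y=0$. So $F(M_Q)$ is two-dimensional and concentrated at the vertex $3$, and all arrows act on it by zero.
\end{rem}

\section{Full faithfulness in arbitrary rank}\label{ranks}

\subsection{The statement.}
Since $m(\alpha)=n$, formula \eqref{mtheta} shows that Theorem \ref{main} applies only when $n\geq r(\alpha)$. The next result has no such restriction.

\begin{thm}\label{allranks}
Let $Q$ be any quiver.
\begin{itemize}
\item[(a)] If $m(\gamma)\notin\Z_{\leq2d(\gamma)}$ for all $0<\gamma\leq\alpha$, then $F_{n,\chi}$ is fully faithful on $\D_\chi$.
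\item[(b)] If $m(\gamma)-|\gamma|\notin\Z_{<2d(\gamma)}$ for all $0<\gamma\leq\alpha$, then in addition $\A\to\R$ is surjective. So $F_{n,\chi}$ preserves irreducibility.
\end{itemize}
\end{thm}

In particular, suppose that $\kappa\cdot\gamma\notin\Z$ for all $0<\gamma<\alpha$. This holds for very general $\chi$ when $\alpha$ is indivisible. Then (a) applies for every $n\geq1$, and (b) applies for every $n\geq|\alpha|$. We do not know whether irreducibility is always preserved in this situation when $1\leq n<|\alpha|$.

\subsection{Proof of Theorem \ref{allranks}.}
Split the basis of $U$ so that $U=U'\oplus U''$, with dimension vectors $\beta$ and $\gamma$. Let $\mathbb T\subset G$ be the group of scalars on $U''$. The entries $a_{pq}$ with $a\in\Qb$, $p\in U'$ and $q\in U''$ commute with each other and have $\mathbb T$-weight one.

\begin{lem}\label{weight}
Let $K''$ be the Koszul complex of these entries acting on $M\in\D_\chi$, with the exterior generators in weight one. Then $\mathbb T$ acts on the homology of $K''$ with the single weight $d(\gamma)-m(\gamma)$. In particular, $K''$ is acyclic if $m(\gamma)\notin\Z$.
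\end{lem}
\pf Denote the entries by $x_t=a_{pq}$, and put $x_t'=\epsilon(a)a^*_{qp}$, so that $[x_t,x_u']=\delta_{tu}$. Let $\eta_t$ be the exterior generators. The anticommutator of the differential $\sum x_t\,\partial/\partial\eta_t$ with $\sum x'_t\eta_t$ equals $\sum x_tx_t'-\deg$. By \eqref{moment},
$$\xi(\id_{U''})=-\xi(\id_{U'})=\tfrac12\ta\cdot\beta-r(\beta)-\sum_tx_tx_t' .$$
The Lie algebra of $\mathbb T$ acts on $K''$ by $\xi(\id_{U''})-\chi\cdot\gamma+\deg$. This operator is therefore homotopic to the scalar $\frac12\ta\cdot\beta-r(\beta)-\chi\cdot\gamma$, which equals $d(\gamma)-m(\gamma)$.
\epf

The functor $F$, with values in $\A$-modules, has the left adjoint $P\otimes_\A-$. For (a) we must show that the counit $P\otimes_\A F(M)\to M$ is bijective. Let $N$ be a right $W$-module on which $\chi-\xi$ integrates to an action of $G$. Put $F'(N)=N\otimes_WP=(N\otimes U^{*\otimes n})^G$. Applying $N\otimes_W-$ to the counit gives a map
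\begin{equation}\label{pairing}
F'(N)\otimes_\A F(M)\longrightarrow N\otimes_WM .
\end{equation}
For suitable $N$, the functors $N\otimes_W-$ extract the $G$-isotypic components. So the counit is surjective, or bijective, as soon as all maps \eqref{pairing} are.

Let $H=\bigoplus_i\End(\C^{\alpha_i})$, with coordinates $\phi_{pq}$ and the action $\phi\mapsto g_1\phi g_2^{-1}$ of $G\times G$. Let the first factor act on $N$ and the second on $M$. On $N\otimes M\otimes\C[H]$ consider the entries of the matrices
$$a^N\phi-\phi\,a^M\qquad(a\in\Qb),$$
where the superscript indicates the module on which $a_{pq}$ acts. These entries commute, because the commutators coming from $N$ and from $M$ cancel. Their Koszul complex $K$ is a bounded $G\times G$-equivariant complex of free $\C[H]$-modules. We use homological degrees.

In $N\otimes M\otimes\C[H]$, only polynomials of degree $n$ contribute invariants. By the Cauchy formula, these invariants form the space $F'(N)\otimes_{\B\rtimes\C[S_n]}F(M)$. In the same way, the invariants in Koszul degree one map onto the span of the elements $\eta a_\ell\otimes v-\eta\otimes a_\ell v$. So $H_0(K)^{G\times G}$ is the left side of \eqref{pairing}.

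Let $Z\subset H$ be the complement of the open orbit $G$. The invariants of $H_0(K|_G)$ are computed in the fiber at $\phi=1$, and they give $(N\otimes_WM)^G=N\otimes_WM$. Under these identifications, \eqref{pairing} is restriction to the open orbit. It is therefore surjective if the local cohomology complex $R\Gamma_Z(K)^{G\times G}$ has homology only in degrees $\geq0$. It is bijective if that homology lies in degrees $\geq1$.

The orbits in $Z$ are the sets $O_\gamma$ of matrices of corank $\gamma$, for $0<\gamma\leq\alpha$. They give a finite filtration of $R\Gamma_Z(K)$. We claim that
\begin{equation}\label{claim}
\begin{gathered}
R\Gamma_{O_\gamma}(K)^{G\times G}\ \text{is acyclic if }m(\gamma)\notin\Z,\\
\text{and otherwise has homology only in degrees }\geq m(\gamma)-2d(\gamma).
\end{gathered}
\end{equation}
Write $m=m(\gamma)$, $d=d(\gamma)$ and $c=\gamma\cdot\gamma$. Let $\phi\in O_\gamma$ be the projector onto $U'$ along $U''$. Its stabilizer contains the torus $\mathbb T$ of the second factor. The unipotent radical of the stabilizer is a vector group $\mathfrak n_1\oplus\mathfrak n_2$, with one summand in each factor. Both summands have dimension $d$, and $\mathbb T$ acts on them with weights $0$ and $1$. The normal space $\mathcal N$ to the orbit has dimension $c$ and $\mathbb T$-weight $-1$.

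In the fiber $K_\phi$, the Koszul generators indexed by $(p,q)$ with $q\in U'$ have weight zero. Those with $q\in U''$ have weight one. Such a generator acts by $-a^M_{pq}$ if $p\in U'$, and by zero if $p\in U''$. So $K_\phi$ is obtained from $N\otimes K''$ by taking cones of operators of weight zero, and then tensoring with an exterior algebra on generators of weight one. By Lemma \ref{weight}, $H_j(K_\phi)$ vanishes if $m\notin\Z$. Otherwise its weights are at most $d-m+j$.

The local cohomology of the structure sheaf along $O_\gamma$ is concentrated in cohomological degree $c$. It is filtered by the bundles with fibers $S^k\mathcal N\otimes\det\mathcal N$, for $k\geq0$. Invariant cohomology on an orbit is the cohomology of the stabilizer. Hence the homology in \eqref{claim} is built from subquotients of the $\mathbb T$-invariants in the spaces
$$\Lambda^{l_1}\mathfrak n_1^*\otimes\Lambda^{l_2}\mathfrak n_2^*\otimes H_j(K_\phi)\otimes S^k\mathcal N\otimes\det\mathcal N,$$
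placed in homological degree $j-c-l_1-l_2$. A nonzero invariant requires $m\in\Z$ and $d-m+j-c-l_2\geq0$. Since $l_1\leq d$, its degree is at least $m-2d$. This proves \eqref{claim}, and with it (a).

The hypothesis of (b) implies that of (a). Replacing $\chi$ by $\chi-\one$ replaces $m(\gamma)$ by $m(\gamma)-|\gamma|$. So \eqref{claim} shows that the counit for $F_{n-|\alpha|,\chi-\one}$ is surjective, and this functor kills no nonzero object. It is isomorphic to $\Pi_0F_{n,\chi}$, where $\Pi_0$ has one full column at each vertex. Every $\R$-module has the form $F(M)$, so $\R\Pi_0\R=\R$. Finally, \eqref{onto} holds for every $\chi$, and it shows that $\R\Pi_0\R$ lies in the image of $\A$.
\epf

\section{Symplectic reflection algebras and rational GDAHA}\label{appl}

\subsection{Wreath-product symplectic reflection algebras.}
Let $Q$ be the McKay quiver of a finite subgroup $\Gamma\subset\mathrm{SL}_2$. By \cite[Theorem 3.5.2]{GG}, the algebra $\A$ is Morita equivalent to a symplectic reflection algebra $H_{t,k,c}(\Gamma^n\rtimes S_n)$ with $k=2/|\Gamma|$. Under this equivalence, types correspond to the irreducible representations of $\Gamma^n\rtimes S_n$. Theorem \ref{main} thus gives the following classification, which includes the infinite dimensional modules.

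\begin{coro}
If $\chi$ is dominant, then $F_{n,\chi}$ induces a bijection between the irreducible objects of $\D_\chi$ and the irreducible $H_{t,k,c}(\Gamma^n\rtimes S_n)$-modules whose restriction to $\Gamma^n\rtimes S_n$ has at most $\alpha$ rows. If $\chi$ is strictly dominant, it induces an equivalence of $\D_\chi$ with the category of all modules satisfying this bound.
\end{coro}

\subsection{Rational GDAHA.}
We use the setting and notation of \cite[Section 7]{Mo}. The quiver $Q$ is star-shaped with node $0$. The character is given by $\chi_0=c$ and
$$\chi_{(k,s)}=b_{ks}+\tfrac12(\alpha_{(k,s-1)}-\alpha_{(k,s+1)}),$$
where the $b_{ks}$ are positive integers and $\alpha_{(k,\ell_k)}=0$. It is shown there that, for $M=\C[\Rep_\alpha(Q)]$, the space $e_0^{\otimes n}F_{n,\chi}(M)$ is the module $E_{n,\chi'}(V_1,\dots,V_m)$ over the rational GDAHA $e_0^{\otimes n}\A e_0^{\otimes n}$.

\begin{coro}
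Suppose that $b_{ks}\geq\alpha_{(k,s+1)}$ for all $k,s$, and that $c-\frac12\sum_k\alpha_{(k,1)}\in\Z_{\geq0}$. Then $E_{n,\chi'}(V_1,\dots,V_m)$ is irreducible or zero.
\end{coro}
\pf We have $\kappa_{(k,s)}=b_{ks}-\alpha_{(k,s+1)}$ and $\kappa_0=c-\frac12\sum_k\alpha_{(k,1)}$. So $\kappa$ is integral and $\chi$ is dominant. The module $M$ is an irreducible object of $\D_\chi$, so $F_{n,\chi}(M)$ is irreducible by Theorem \ref{main}(a). Its truncation by an idempotent is irreducible or zero.
\epf

\end{document}
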